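# A structure theorem for house-free graphs, and a one-vertex construction of {P₅, house}-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Maceli and Penev gave a structure theorem for graphs with no induced five-vertex path $P_5$ and no induced house $\overline{P_5}$. We improve it in two directions. First, we drop one of the two hypotheses. A graph is house-free if and only if it is obtained, by repeating one local operation, from a square-free graph in which some simplicial vertices have been replaced by triangle-free graphs. By complementation this also describes all $P_5$-free graphs. Second, for the original class we replace split graphs, substitution and split unification by an explicit rule for adding a single vertex, together with the replacement of a vertex by a pentagon.

## 1. Introduction

Graphs are finite, simple and non-null, and "$J$-free" refers to induced subgraphs. A *square* is an induced $C_4$. The *house* $\overline{P_5}$ is a square together with a vertex, the *roof*, adjacent to exactly two consecutive vertices of the square. The *domino* is the $2\times3$ grid.

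### Previous results

Chudnovsky, Maceli and Penev [1] proved that a graph is $\{P_5,\text{house}\}$-free if and only if it is obtained from pentagons and split graphs by substitution, split unification, and split unification in the complement. The best previous form of this theorem is due to Chudnovsky, Esperet, Lemoine, Maceli, Maffray and Penev [2], who make both factors of a split unification induced subgraphs. In both versions the factors are recursively constructed members of the class, and they may overlap heavily.

Other subclasses of house-free graphs have also been decomposed.

- Conforti, Cornuéjols, Kapoor and Vušković [4], extending Burlet and Fonlupt [3], treated graphs with no *cap*, that is, no induced cycle of length at least four with a roof. A connected cap-free graph has an amalgam, or is chordal, or is a 2-connected triangle-free graph plus at most one universal vertex.
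- Belavadi and Hoàng [5] proved that a connected $\{\text{bull},\text{house}\}$-free graph has a proper homogeneous set, or is triangle-free, or is co-bipartite.

To my knowledge, no structure theorem was known when only the house, or only $P_5$, is excluded.

### New results

Let $u,v$ be distinct nonadjacent vertices of a graph $H$, and put
$$T=N(u)\cap N(v),\qquad A=N(u)\setminus T,\qquad C=N(v)\setminus T.$$
Suppose that

- $A$ and $C$ are nonempty;
- $T$ is a possibly empty clique, complete to $A\cup C$;
- the distance between $u$ and $v$ in $H-T$ is at least $6$.

A **splice** deletes $u$ and $v$ and adds all edges between $A$ and $C$. The distance above, possibly infinite, is its *width*.

A graph is **basic** if it is obtained from a square-free graph by substituting triangle-free graphs for some (possibly none) pairwise nonadjacent simplicial vertices.

**Theorem 1.** *A graph $G$ is house-free if and only if it is obtained from a basic graph by a sequence of splices. At most $|E(G)|$ splices are needed, and such a construction can be found in polynomial time.*

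Thus a graph is $P_5$-free if and only if its complement has this form. The theorem takes square-free and triangle-free graphs as building blocks and does not describe them further. These are the graphs that are house-free because they lack one of the two parts of a house.

The construction restricts to natural subclasses.

**Theorem 2.**

*(a) A graph is $\{\text{house},\text{domino}\}$-free if and only if it is obtained from a square-free graph by splices.*

*(b) For $k\ge5$, a graph is $\{\text{house},C_5,\dots,C_k\}$-free if and only if it is obtained from a $\{C_5,\dots,C_k\}$-free basic graph by splices of width at least $k+2$.*

The domino contains $P_5$, so (a) already covers a larger class than [1, 2]. It also shows that the triangle-free pieces in Theorem 1 are necessary. The case $k=5$ of (b) describes the complements of the $\{P_5,C_5\}$-free graphs.

The constant $6$ cannot be lowered to $5$. Take a pentagon $t\,a\,l\,r\,c$, and add $u$ adjacent to $t,a$ and $v$ adjacent to $t,c$. This graph is square-free, but a "splice" of width $5$ turns it into a house.

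For the original class we obtain a finer construction. Suppose $V(H)$ is partitioned into sets $S,K,B,D$, of which the last three may be empty, such that

- $S$ is a nonempty stable set and $K$ is a clique;
- $B$ is complete to $S\cup K$, and $D$ is anticomplete to $S$;
- adjacent vertices of $D$ have the same neighbours in $K$.

An **extension** of $H$ is obtained by adding one vertex that is complete to $K\cup B$, anticomplete to $D$, and has arbitrary neighbours in $S$. A **co-extension** is an extension performed in the complement. Adding a twin is an extension, and so is adding a vertex to the clique of a split graph with nonempty stable side.

**Theorem 3.**

*(a) A graph is $\{P_5,\text{house},C_5\}$-free if and only if it is obtained from a single vertex by extensions and co-extensions.*

*(b) A graph is $\{P_5,\text{house}\}$-free if and only if it is obtained from a single vertex by extensions, co-extensions, and substitutions of a pentagon for a vertex.*

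So the binary decomposition tree of [1, 2] is replaced by a sequence of at most $n-1$ steps for an $n$-vertex graph. Two previously constructed graphs are never glued together, and general substitution is not needed.

**Sources of ideas.** A splice is a local version of the amalgam of [3], which corresponds to infinite width. The complement of a split divide of [1, 2] is a special amalgam. Our pre-seams are modelled on the D-structures of [4]. The use of a maximal set with two nontrivial components comes from [1, 2], and step (3) of Proposition 14 adapts arguments from [2].

## 2. Preliminaries

We write $x\sim y$ for adjacency. A set is *big* if it has at least two vertices. The set $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$. A vertex outside $X$ is *mixed* on $X$ if it has both a neighbour and a non-neighbour in $X$. A *module* is a set on which no vertex is mixed. A graph is *prime* if it has no big module other than its vertex set. The house, the domino, $P_5$ and $C_5$ are prime. If $J$ is prime, then $J$-free graphs are closed under substitution.

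*Anticonnected* sets and *anticomponents* are connected sets and components of the complement. A vertex mixed on a connected set is mixed on one of its edges. A vertex mixed on an anticonnected set is mixed on one of its non-edges. This gives the following standard fact.

**Lemma 4.** *In a $P_5$-free graph, no vertex is mixed on two disjoint connected sets that are anticomplete to each other. In a house-free graph, no vertex is mixed on two disjoint anticonnected sets that are complete to each other.*

We use two published results, both only in Section 6.

- (Földes and Hammer [6]) Every $\{2K_2,C_4,C_5\}$-free graph is split.
- (Fouquet [7]) Every prime $\{P_5,\text{house}\}$-free graph is $C_5$ or is $C_5$-free.

## 3. Seams

Let $A,C$ be disjoint nonempty vertex sets of a graph $G$, complete to each other. Put
$$T=N(A)\cap N(C),\qquad L=N(A)\setminus(C\cup T),\qquad R=N(C)\setminus(A\cup T).$$
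Then $L$ is anticomplete to $C$, and $R$ is anticomplete to $A$. We call $(A,C)$ a **pre-seam** if $T$ is a clique complete to $A\cup C$. It is a **seam** if, in addition, $L$ is anticomplete to $R$.

To **open** a seam, delete all $A$–$C$ edges, and add vertices $u,v$ with neighbourhoods $A\cup T$ and $C\cup T$ respectively. Call the resulting graph $H$, and put $A^+=A\cup\{u\}$ and $C^+=C\cup\{v\}$. The definition of a seam gives:

$(*)$ *In $H$, the clique $T$ is complete to $A^+\cup C^+$, and every path between $A^+$ and $C^+$ with at most three edges meets $T$.*

Hence $G$ is obtained from $H$ by a splice. Conversely, every splice creates a seam whose opening undoes it. We keep this notation throughout the section.

**Lemma 5.**

*(a) If $a\,c\,x\,y$ is a square of $G$, in this cyclic order, with $a\in A$ and $c\in C$, then $(x,y)$ lies in $A\times C$, $A\times L$ or $R\times C$.*

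*(b) No square of $H$ meets both $A^+$ and $C^+$. The squares of $H$ avoiding $u,v$ are exactly the squares of $G$ with no $A$–$C$ edge.*

*(c) Every square of $H$ through $u$ has the form $u\,a\,l\,a'$ with $a,a'\in A$ and $l\in L$. Replacing $u$ by any vertex of $C$ gives a square of $G$. The symmetric statement holds for $v$.*

*Proof.* (a) Since $x\sim c$ and $x\not\sim a$, we have $x\in A\cup R$. Similarly $y\in C\cup L$, and there is no $R$–$L$ edge.

(b) A vertex of $A^+$ and a vertex of $C^+$ are nonadjacent in $H$, and their common neighbours form a clique. This gives the first assertion, and the second follows.

(c) Two nonadjacent neighbours of $u$ must lie in $A$. The fourth vertex has a neighbour in $A$ and is not adjacent to $u$, so it lies in $L$. ∎

**Lemma 6.** *Let $J$ be prime. If $H$ is $J$-free and $G[W]\cong J$, then $G[W]$ contains an induced path $l\,a\,c\,r$ with $l\in L$, $a\in A$, $c\in C$, $r\in R$.*

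*Proof.* The set $W$ meets both $A$ and $C$, since otherwise $H[W]=G[W]$. Suppose there is no edge between $W\cap C$ and $W\cap R$. Then $W\cap C$ is a module of $G[W]$, so it is a single vertex. Replacing that vertex by $u$ gives a copy of $J$ in $H$, a contradiction. So there is an edge $cr$ as required, and symmetrically an edge $al$. These four vertices induce the stated path. ∎

**Lemma 7.** *$G$ is house-free if and only if $H$ is house-free.*

*Proof.* Suppose $H$ is house-free and $G$ contains a house. Take the path $l\,a\,c\,r$ from Lemma 6. Every induced $P_4$ in a house has the roof as an end. By symmetry, $l$ is the roof and the square is $a\,c\,r\,y$. Then $l\sim y$. But $y\in C$ by Lemma 5(a), a contradiction.

Now suppose $G$ is house-free and $W$ induces a house in $H$. A house is a five-cycle with one chord. So any two of its nonadjacent vertices are joined by internally disjoint paths of lengths two and three.

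If $W$ contains $x\in A^+$ and $y\in C^+$, then by $(*)$ both paths between them meet $T$. This gives two triangles in $W$, which is impossible. So we may assume $W\cap C^+=\emptyset$. Then $u\in W$, since otherwise $G[W]=H[W]$.

Fix $c\in C$. Replacing $u$ by $c$ does not give a house in $G$, so $W$ contains a vertex $r\in R$. Write the five-cycle as $u\,w\,r\,w''\,w'$. As $w$ is adjacent to $u$ and $r$, it lies in $T$. As $w'\in A\cup T$, the chord is $ww'$. Thus $w''\not\sim u$, so $w''\notin A\cup T$. Also $w''\notin L$, because $w''\sim r$. Hence $r$ and $w''$ are anticomplete to $A$, and so $w'\in T$. Replacing $u$ by any vertex of $A$ now gives a house in $G$, a contradiction. ∎

## 4. Proof of Theorem 1

Basic graphs are house-free, because the house is prime and contains both a triangle and a square. Lemma 7 therefore gives the "if" direction. For the converse, let $G$ be house-free. We shall open seams until the graph is basic.

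### Finding seams

**Lemma 8.** *Let $X$ be maximal such that $G[X]$ has at least two big anticomponents, and let these be $X_1,\dots,X_m$. Then no vertex outside $X$ is complete to any $X_i$, and $(X_1,\,X_2\cup\dots\cup X_m)$ is a pre-seam with $T=X\setminus(X_1\cup\dots\cup X_m)$.*

*Proof.* A vertex outside $X$ that is complete to some $X_i$ could be added to $X$. So there is no such vertex, and by Lemma 4 each vertex outside $X$ has neighbours in at most one $X_i$. Hence $T$ is the union of the one-vertex anticomponents of $G[X]$. This is a clique complete to every $X_i$. ∎

The next lemma is the key step.

**Lemma 9.** *If $(A,C)$ is a pre-seam and $A$ is connected, then $(A,C^*)$ is a seam for some $C^*\supseteq C$.*

*Proof.* It suffices to show that if $(A,C)$ is not a seam, then $C$ can be enlarged while keeping a pre-seam. Let $l\in L$ and $r\in R$ be adjacent, and let $c\in C$ be adjacent to $r$.

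Every $x\in N(A)\cap N(r)$ is complete to $A$. Otherwise $x\in L$, and there is an edge $aa'$ of $A$ with $x\sim a$ and $x\not\sim a'$. Then $a\,x\,r\,c$ is a square with roof $a'$.

Let $Z$ be the anticomponent of $N(A)\cap N(r)$ containing $c$. It contains $l$, and it is complete to the anticonnected set $A\cup\{r\}$.

No $x\in N(A)\setminus Z$ is mixed on $Z$. Indeed, if $x\sim r$, then $x$ is complete to $Z$ by the definition of $Z$. If $x\not\sim r$, then $x$ is mixed on $A\cup\{r\}$, and Lemma 4 applies.

Now let $x\in N(A)\setminus(C\cup Z)$ have a neighbour in $C\cup Z$. It is mixed on neither $C$ nor $Z$, and these sets share $c$. So $x$ is complete to $C\cup Z$, and in particular $x\in T$. Thus $(A,C\cup Z)$ is a pre-seam, and $l\in Z\setminus C$. ∎

### First phase

A *square edge* is an edge lying in a square. Let $s(G)$ be the number of square edges. Call $G$ **clean** if, for every square, its four edges all have the same set of common neighbours, and this set is a clique.

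**Lemma 10.** *If $G$ is not clean, it has a seam whose opening $H$ satisfies $s(H)<s(G)$.*

*Proof.* As $G$ is house-free and not clean, either some vertex has exactly three neighbours in a square, or two nonadjacent vertices are complete to a square. In the first case the five vertices induce a graph with two big anticomponents, one of which is not stable. In the second case the six vertices induce a graph with three big anticomponents.

Extend this set to a maximal set $X$ as in Lemma 8. We cannot have $m=2$ with $X_1,X_2$ both stable, since then every subset of $X$ would have at most two big anticomponents, all stable. So one side of the pre-seam of Lemma 8 contains an edge. Call that side $A_1$ and the other side $C_1$. Every vertex of either side has a non-neighbour on its own side, so every $A_1$–$C_1$ edge is a square edge.

Let $A$ be a big component of $A_1$. Then $(A,C_1)$ is a pre-seam, because $N(A)\cap N(C_1)\subseteq N(A_1)\cap N(C_1)$. Lemma 9 gives a seam $(A,C)$ with $C\supseteq C_1$. Open it.

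Let $e\ge1$ be the number of square edges of $G$ between $A$ and $C$. Let $p$ and $q$ be the numbers of square edges of $H$ at $u$ and at $v$. By Lemma 5,
$$s(H)\le s(G)-e+p+q,\qquad e\ge p|C|,\qquad e\ge q|A|.$$
Both $A$ and $C$ are big. If $p=0$, then $p+q\le e/2<e$. If $p>0$, the connected set $A$ contains a non-edge, so $|A|\ge3$ and $p+q\le e/2+e/3<e$. ∎

### Second phase

**Lemma 11.** *A clean graph $G$ can be made basic by opening at most $s(G)$ seams.*

*Proof.* Consider the equivalence relation on square edges generated by "lying in a common square". A *sheet* is the subgraph formed by one class of edges and their ends.

All edges of a sheet $F$ have the same clique $T_F$ of common neighbours. This clique is disjoint from $V(F)$ and complete to it. Hence $N_F(x)$ is stable in $G$ for each $x\in V(F)$, and $F$ is triangle-free.

(i) *No square edge has one end in $T_F$ and the other in $T_F\cup V(F)$.*

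Indeed, the ends of such an edge have two nonadjacent common neighbours on a square of $F$, whereas $G$ is clean.

Call a pair $(F,x)$ with $x\in V(F)$ *attached* if $N(x)\ne N_F(x)\cup T_F$. Sheets have minimum degree at least two, so there are at most $\sum_F|V(F)|\le s(G)$ attached pairs.

(ii) *If $F'\neq F$ and $y\in V(F')\cap(V(F)\cup T_F)$, then $(F',y)$ is attached.*

Suppose $N(y)=N_{F'}(y)\cup T_{F'}$. If $y\in V(F)$, then an edge of $F$ joins $y$ to $T_{F'}$, contrary to (i). If $y\in T_F$, then $N(y)$ contains a square of $F$. But $N(y)$ is the union of a stable set and a clique, so it contains no square. This proves (ii).

Suppose no pair is attached. Then each $V(F)$ is a module that induces $F$ and has neighbourhood $T_F$. By (ii), these modules are pairwise disjoint and anticomplete. Deleting all but one vertex from each leaves a square-free graph, in which the retained vertices are simplicial and pairwise nonadjacent. So $G$ is basic.

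Now let $(F,x)$ be attached. It suffices to open a seam so that the result is clean and has fewer attached pairs. Put $A=\{x\}$ and $C=N_F(x)$. This is a pre-seam with $T=T_F$. If $l\in L$ were adjacent to $r\in R$, then $x\,c\,r\,l$ would be a square for some $c\in C$. This would put $xl$ in $F$, and hence $l$ in $C$. So $(A,C)$ is a seam. Let $H$ be its opening.

By Lemma 5 with $|A|=1$, the squares of $H$ are obtained from those of $G$ by replacing each edge $xc$, for $c\in C$, by $vc$. So the sheets of $H$ are those of $G$, with $x$ renamed $v$ in $F$ only.

Since $C$ is stable, each edge $vc$ with $c\in C$ has common neighbourhood $T$. Any other square edge keeps its common neighbourhood. To gain $u$ or $v$ as a common neighbour, or to lose a common neighbour, it would need one end in $T$ and the other in $T\cup V(F)$, contrary to (i). Thus $H$ is clean, and each sheet keeps its clique.

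The attached pair $(F,x)$ is replaced by the unattached pair $(F,v)$. The only old vertices whose neighbourhoods change lie in $\{x\}\cup C\cup T$. For $c\in C$, the pair $(F,c)$ keeps its status. Pairs $(F',y)$ with $F'\ne F$ and $y\in\{x\}\cup C\cup T$ were already attached, by (ii). So the number of attached pairs decreases. ∎

To finish the proof of Theorem 1, apply Lemma 10 until a clean graph $G_1$ is reached. All graphs along the way are house-free by Lemma 7, and at most $s(G)-s(G_1)$ seams are opened. Then apply Lemma 11 to $G_1$. In total at most $s(G)\le|E(G)|$ seams are opened, and reversing the openings gives the required splices.

All these graphs have at most $|V(G)|+2|E(G)|$ vertices. Lemma 8 uses only that no single vertex can be added to $X$, and all other steps are explicit. So the construction takes polynomial time. ∎

## 5. Proof of Theorem 2

We use the notation of Section 3, with $G$ and $H$ house-free.

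### Part (a)

We first show that $G$ is domino-free if and only if $H$ is.

Suppose $H$ is domino-free and $W$ induces a domino in $G$. Take $l\,a\,c\,r$ from Lemma 6, and a square $Q$ of $W$ containing $ac$. By Lemma 5(a), $Q$ does not contain both $l$ and $r$. It contains one of them, since the two vertices of $W\setminus Q$ are adjacent. By symmetry, $Q=a\,c\,a'\,l$ with $a'\in A$. The other square of $W$ contains $cr$ and one of $ca,ca'$. Its fourth vertex lies in $C$ by Lemma 5(a), and so is adjacent to both $a$ and $a'$. But in a domino, no vertex outside a square has two neighbours in it.

Suppose next that $G$ is domino-free and $W$ induces a domino in $H$.

Assume first that $W$ contains $x\in A^+$ and $y\in C^+$. The domino has diameter three, so by $(*)$ it contains some $t\in T$. The path $x\,t\,y$ lies in no square, so it is one row of the $2\times3$ grid. Let $x'\,t'\,y'$ be the other row, in the same order. As $x',y'\not\sim t$, neither lies in $A^+\cup C^+\cup T$. Hence $x\in A$, $x'\in L$, $y\in C$ and $y'\in R$, and $t'\notin A^+\cup C^+$. In $G$, then, $x\,x'\,t'\,t$ is a square with roof $y$, a contradiction.

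So we may assume $W\cap C^+=\emptyset$, and then $u\in W$. By Lemma 5(c), $W$ meets $A$. Since $W$ has no triangle, $W\cap T=\emptyset$. Thus every vertex of $W$ is within distance three of $u$ in $H-T$, and has no $H$-neighbour in $C$. Replacing $u$ by a vertex of $C$ gives a domino in $G$, a contradiction.

This proves the equivalence, and with Lemma 7 the "if" direction of (a).

Conversely, let $G$ be $\{\text{house},\text{domino}\}$-free and contain a square. Take the pre-seam $(A,C)$ of Lemma 8. Every $l\in L$ is mixed on a non-edge of $A$, and every $r\in R$ is mixed on a non-edge of $C$. If $l\sim r$, these six vertices induce a domino. So $(A,C)$ is a seam.

Open it. By Lemma 5, replacing $u$ by a fixed vertex of $C$, and $v$ by a fixed vertex of $A$, maps the squares of $H$ injectively to squares of $G$. The image omits the squares with two vertices in each of $A$ and $C$, and such squares exist. Induction on the number of squares completes the proof.

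### Part (b)

Call an induced cycle *short* if its length is between $5$ and $k$. Let $d$ be the width of the splice. By Theorem 1 it suffices to prove:

*$G$ has no short cycle if and only if $H$ has none and $d\ge k+2$.*

Suppose $G$ has no short cycle. If $d$ is finite, the interior of a shortest $u$–$v$ path in $H-T$ induces a cycle of length $d-1\ge5$ in $G$. Hence $d\ge k+2$, and every $A^+$–$C^+$ path in $H-T$ has at least $k+1$ vertices.

Let $W$ be a short cycle of $H$. As $T$ is a clique, $W\setminus T$ is connected. So we may assume $W\cap C^+=\emptyset$, and then $u\in W$. The two neighbours of $u$ in $W$ lie in $A$, so $W\cap T=\emptyset$. A vertex $c\in C$ has no $H$-neighbour in $W$, since that would give an $A$–$C$ path in $H-T$ with at most $k$ vertices. Replacing $u$ by $c$ gives a short cycle of $G$, a contradiction.

Conversely, suppose $H$ has no short cycle and $W$ is a short cycle of $G$. Then $W$ meets both $A$ and $C$, so it avoids $T$. Moreover, $W\cap(A\cup C)$ induces an edge or a three-vertex path. If it is an edge, the rest of the cycle shows that $d\le k+1$. Otherwise, by symmetry, it is a path $a\,c\,a'$ with $a,a'\in A$ and $c\in C$. Replacing $c$ by $u$ gives a short cycle of $H$, a contradiction. ∎

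## 6. Proof of Theorem 3

**Lemma 12.** *Let $J\in\{P_5,\text{house},C_5\}$. Every extension of a $J$-free graph is $J$-free.*

*Proof.* Let $w$ be the new vertex, and suppose $W\ni w$ induces $J$. It suffices to show that $W\setminus\{w\}\subseteq B\cup D$, since then $w$ can be replaced by any vertex of $S$.

*Case 1: $w$ is a non-middle vertex of $P_5$, a vertex of $C_5$, or the roof of the house.* The non-neighbours of $w$ in $W$ form a big connected set $W'\subseteq S\cup D$, so $W'\subseteq D$. No vertex of $S\cup K$ is mixed on $W'$. Hence every neighbour of $w$ that is mixed on $W'$ lies in $B$. This accounts for all of $W\setminus\{w\}$, unless $J=P_5$ and $w$ is adjacent to an end. That end is nonadjacent to the other neighbour of $w$, which lies in $B$. So it also lies in $B$.

*Case 2: $w$ is the middle vertex of $P_5$, or lies on the square of the house.* Let $p,q$ be its neighbours on the path or the square. Each is adjacent to a non-neighbour of $w$, so neither is in $S$. As they are nonadjacent vertices of $K\cup B$, both lie in $B$.

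Any $z\in W\cap(S\cup K)$ is therefore adjacent to both $p$ and $q$. So $J$ is the house and $z$ is opposite $w$ on the square, whence $z\in S$. The roof is nonadjacent to $p$ or $q$, so it lies in $B\cup D$. It is thus adjacent to both or neither of $w,z$, which is impossible. ∎

For a set $A$, let $M(A)$, $B(A)$ and $D(A)$ be the sets of outside vertices that are mixed on, complete to, and anticomplete to $A$, respectively. A big connected set $A$ is **tame** if

- (T1) $M(A)$ is a clique complete to $B(A)$;
- (T2) there is no induced path $l\,a\,a'\,a''$, and no square $l\,a\,a'\,l'$, with $l,l'\in M(A)$ and $a,a',a''\in A$.

**Lemma 13.** *In a $\{P_5,\text{house}\}$-free graph, (T2) holds whenever some vertex of $D(A)$ is complete to $M(A)$.*

*Proof.* That vertex would extend the path to a $P_5$, or the square to a house. ∎

**Proposition 14.** *Let $G$ be $\{P_5,\text{house},C_5\}$-free with at least two vertices. Then $G$ is an extension or a co-extension of $G-w$ for some vertex $w$.*

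*Proof.* One of $G,\overline G$ is connected, and $V(G)$ is tame in that graph. Choose a smallest set $A$ that is tame in $G$ or in $\overline G$. By complementation, assume it is tame in $G$. Write $L=M(A)$, $B=B(A)$ and $D=D(A)$. Let $A_0$ be the set of vertices of $A$ complete to $L$, and let $A_1=A\setminus A_0$.

**(1)** *For each $l\in L$, the set $A\setminus N(l)$ is stable.*

Suppose it has a big component $A'$. A vertex of $A\setminus A'$ with a neighbour in $A'$ is adjacent to $l$, and so is complete to $A'$ by (T2). Hence $M(A')\subseteq L\setminus\{l\}$. In particular $M(A')$ is a clique, and $A'$ inherits (T2).

Suppose $l'\in M(A')$ is nonadjacent to $b\in B(A')$. By (T1), $b\in A\setminus A'$, so $b\sim l$. For a neighbour $a\in A'$ of $l'$, the square $l\,b\,a\,l'$ violates (T2). So $A'$ is tame. It is smaller than $A$, a contradiction.

**(2)** *$A_1$ is stable.*

Let $aa'$ be an edge of $A_1$, and choose $l,l'\in L$ with $l\not\sim a'$ and $l'\not\sim a$. By (1), $l\sim a$ and $l'\sim a'$. The square $l\,a\,a'\,l'$ violates (T2).

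**(3)** *$G[A]$ is $2K_2$-free.*

Suppose not. Choose $X\subseteq A$ maximal such that $G[X]$ has at least two big components. Call these $X_1,\dots,X_m$, and let $X_0$ be the set of isolated vertices of $G[X]$. Put $Y=(A\setminus X)\cup L\cup B$, so that $X,Y,D$ partition $V(G)$.

Every vertex of $Y$ has a neighbour in every $X_i$ with $i\ge1$. This follows from maximality for $A\setminus X$, from (1) for $L$, and is clear for $B$. Put $Y_i=M(X_i)\subseteq Y$. Then $B(X_i)=Y\setminus Y_i$. By Lemma 4, $Y_i$ is complete to every other big component $X_j$.

Moreover, $Y_i$ is complete to $Y\setminus Y_i$. Suppose $y\in Y_i$ and $z\in Y\setminus Y_i$ are nonadjacent. Choose an edge $xx'$ of $X_i$ with $y\sim x$ and $y\not\sim x'$, and a neighbour $c$ of $z$ in another big component. Then $x\,y\,c\,z$ is a square with roof $x'$.

One of $Y_1,Y_2$ is disjoint from $A_1$. To see this, suppose $s\in Y_1\cap A_1$, and choose $l\in L$ nonadjacent to $s$. By the previous paragraph $l\in Y_1$, so $X_1$ meets $A_1$. Since $Y_2$ is complete to $X_1$, (2) gives $Y_2\cap A_1=\emptyset$. We may therefore relabel so that $Y_1\subseteq A_0\cup L$.

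Fix $c\in X_2$. If $Y_1$ is a clique, then $X_1$ is tame, by Lemma 13 applied with $c$. This contradicts the choice of $A$. So $Y_1$ has a big anticomponent $Z$. Since $L$ is a clique complete to $A_0$, we have $Z\subseteq A_0$.

No vertex of $X_1$ is mixed on $Z$. Otherwise there are nonadjacent $y,z\in Z$ such that
$$U=\{x\in X_1: x\sim y,\ x\not\sim z\}$$
is nonempty. As $z$ has a neighbour in $X_1$, we have $U\ne X_1$. Choose an edge $xx'$ with $x\in U$ and $x'\in X_1\setminus U$. Then $x'$ is adjacent to neither of $y,z$, to $z$ only, or to both. Accordingly, $\{z,c,y,x,x'\}$ induces a $P_5$, a $C_5$ or a house, a contradiction.

The sets $Y\setminus Z$ and $X_2,\dots,X_m$ are complete to $Z$, and $D$ is anticomplete to $Z$. Hence $M(Z)\subseteq X_0$ and $D(Z)\subseteq X\cup D$. So $M(Z)$ is stable and anticomplete to $D(Z)$, which is (T1) in $\overline G$. Also, $c$ is complete to $Z$ and anticomplete to $M(Z)$. By Lemma 13, $Z$ is tame in $\overline G$. Since $Z\subseteq A\setminus X$, this contradicts the choice of $A$ and proves (3).

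**(4)** *$A$ can be partitioned into a nonempty clique $K_0$ complete to $L$ and a nonempty stable set $S$.*

Suppose first that $L=\emptyset$. Then $A$ is a module of both $G$ and $\overline G$. The proof of (3) did not use that $A$ is connected, so it applies in $\overline G$ too. Thus $G[A]$ is $\{2K_2,C_4,C_5\}$-free, and hence split. As $A$ is big, both parts can be chosen nonempty.

Now suppose $L\ne\emptyset$. Then $A_1\ne\emptyset$. Also $A_0\neq\emptyset$, by (2) and the connectivity of $A$. It suffices to show that $A_0$ is a clique.

Suppose $A_0$ has a big anticomponent $Z$. Then $M(Z)\subseteq A_1$ and $D(Z)\subseteq A_1\cup D$, so $Z$ satisfies (T1) in $\overline G$. A square violating (T2) for $Z$ in $\overline G$ would be a $2K_2$ in $G[A]$, contrary to (3). Suppose a path $s\,z\,z'\,z''$ of $\overline G$ violates (T2), where $s\in M(Z)$. Choose $l\in L$ nonadjacent to $s$ in $G$. As $l$ is complete to $Z$ in $G$, the path $l\,s\,z\,z'\,z''$ is induced in $\overline G$, which is impossible. So $Z$ is tame in $\overline G$ and smaller than $A$. This contradiction proves (4).

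Finally, choose $w\in K_0$ and put $K=(K_0\setminus\{w\})\cup L$. Then $K$ is a clique, $B$ is complete to $S\cup K$, and $D$ is anticomplete to $S$. No vertex of $K$ is mixed on an edge of $D$. Indeed, $K_0$ is anticomplete to $D$, while each vertex of $L$ is mixed on the connected set $A$, so Lemma 4 applies. The vertex $w$ is complete to $K\cup B$ and anticomplete to $D$. So $G$ is an extension of $G-w$. ∎

**Proof of Theorem 3.** Both classes are closed under complementation and substitution, and the pentagon is $\{P_5,\text{house}\}$-free. Lemma 12 therefore gives the "if" directions. Proposition 14 and induction give the rest of (a).

For (b), let $G$ be $\{P_5,\text{house}\}$-free with at least two vertices. Let $U$ be a minimal big module, possibly $V(G)$. Then $G[U]$ is prime. By Fouquet's theorem, it is a pentagon or is $C_5$-free.

If it is a pentagon, then $G$ is obtained from a smaller induced subgraph by substituting a pentagon for a vertex.

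Otherwise, by Proposition 14 and up to complementation, $G[U]$ is an extension of $G[U]-w$, with some partition $(S,K,B,D)$. Then
$$(S,\ K,\ B\cup B(U),\ D\cup D(U))$$
shows that $G$ is an extension of $G-w$. Induction on $|V(G)|$ completes the proof. ∎
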